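\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}

\title[General solution with exponential potential and dust]{The general solution for the flat Friedman universe with exponential scalar-field potential and dust as a continued fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every $\lambda$, the general solution for the flat Friedman universe filled with dust and with a scalar field with the potential $V_0e^{\lambda\phi}$, $V_0>0$, is given by two continued fractions in the variable $a^{6+\sqrt2|\lambda|}$. They converge during the whole evolution and give two-sided bounds with an explicit geometric error. The exponent of the scale factor $a$ cannot be lowered, and any number of other barotropic fluids can be added.
\end{abstract}

\maketitle

\section{Introduction}

A cosmological model whose general solution is known can be followed through its entire history for all initial data at once, and few models with scalar fields have this advantage. The flat Friedman universe driven by a scalar field with an exponential potential is one of them. Its power-law solution goes back to \cite{Lucchin}, and its general solution is known for all values of the coupling constant $\lambda$ in the exponent \cite{Chimento,Russo,ACK1}. To describe dark energy one has to add dust. The phase portrait of the resulting model is well understood \cite{CLW}, but general solutions have been found only for special couplings. Apart from $\lambda=0$, these are, in the normalization used below, $\lambda^2=9/2$ \cite{Rubano} and $\lambda^2=81/8$ \cite{DGM}. Other solvable combinations of potentials and fluids are given in \cite{DGM,Fermi}. Andrianov, Cannata and Kamenshchik \cite{ACK} showed that the solutions with dust proposed in \cite{Basilakos} violate the Friedman equation, because the change of time which disentangles the dust-free equations ceases to work. They left open the question of the correct generalization. For general $\lambda$ one has a reduction to a first-order equation \cite{Kehagias}, expansions adapted to particular epochs or to small $\lambda$ \cite{Andriot,Maki}, and Pad\'e approximants for the thawing solution, whose accuracy is tested numerically \cite{Alho}. We do not know of a representation of the general solution whose convergence throughout the evolution has been proved.

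Here we give such a representation for all $\lambda$ and all initial data, without disentangling the equations. We prove that two quantities which determine the Hubble parameter and the scalar field, regarded as functions of a suitable power of the scale factor, map the upper half-plane into itself. They can therefore be expanded in the continued fractions of Wall \cite{Wall}, for which error bounds were given by Gragg \cite{Gragg}. The idea of obtaining a global solution from analyticity in a strip of complex time is due to Poincar\'e and Sundman \cite{Sundman}, and Tsygvintsev has applied Wall's fractions to dynamical systems in this way \cite{Tsygvintsev}. For our model the existence of some narrow strip follows from compactness. What is new is its exact width and the half-plane property, which make the solution explicit and give the two-sided bounds.

The paper is arranged as follows: in Sec.~2 we write down the equations and state the result; in Sec.~3 we use the constant potential as a toy model to introduce the continued fractions; Secs.~4 and 5 contain the proof for arbitrary $\lambda$; in Secs.~6 and 7 we work out the example $\lambda=\sqrt{18}$ without and with dust; in Sec.~8 we show that the power of the scale factor is optimal; Sec.~9 contains concluding remarks.

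\section{The model with dust}

We use the normalization of \cite{ACK}, in which the Friedman and Klein-Gordon equations are
\begin{equation}
h^2=\frac{\dot\phi^2}{2}+V+\sum_j\rho_j,\qquad \ddot\phi+3h\dot\phi+\lambda V=0,\qquad V=V_0e^{\lambda\phi}.
\label{Fried}
\end{equation}
Here $h=\dot a/a$, $V_0>0$, and the finitely many fluids have the densities $\rho_j\propto a^{-3\gamma_j}$, with $\rho_j\geq0$ and $0\leq\gamma_j\leq2$. Dust corresponds to $\gamma=1$. One may also include radiation ($\gamma=4/3$), a positive cosmological constant ($\gamma=0$), stiff matter ($\gamma=2$) and negative spatial curvature ($\gamma=2/3$). The Hubble parameter never vanishes. Reversing the signs of $t$ and $\phi$ if necessary, we take $h>0$ and $\lambda\geq0$.

Let us put
\begin{equation}
k=\frac{\lambda}{\sqrt{18}},\qquad b=1+k,\qquad b_j=1-\frac{\gamma_j}{2}\in[0,1],\qquad s=6\ln\frac{a}{a_0},
\end{equation}
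and introduce, as in \cite{CLW}, the normalized variables
\begin{equation}
x=-\frac{\dot\phi}{\sqrt2\,h},\qquad Y=\frac{V}{h^2},\qquad \Omega_j=\frac{\rho_j}{h^2},\qquad G=Y+\sum_jb_j\Omega_j .
\end{equation}
A prime will denote $d/ds$. Equations (\ref{Fried}) give $\dot h=-\frac32(\dot\phi^2+\sum_j\gamma_j\rho_j)$, that is, $(\ln h^2)'=G-1$. Hence
\begin{equation}
x'=\frac{kY-xG}{2},\qquad Y'=(1-kx-G)Y,\qquad \Omega_j'=(b_j-G)\Omega_j,
\label{system}
\end{equation}
with the constraint
\begin{equation}
x^2+Y+\sum_j\Omega_j=1 .
\label{constraint}
\end{equation}
Let $K$ be the set of real points satisfying (\ref{constraint}) with $Y\geq0$ and $\Omega_j\geq0$. It is compact and invariant, so every solution exists for $0<a<\infty$. The subscript $0$ will mark the values at $a=a_0$ (except in $V_0$).

Now we define
\begin{equation}
A=\int_0^sG\,ds,\qquad D=\int_0^sx\,ds,\qquad E=e^{A},\qquad F=e^{b(s+D)/2}.
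\end{equation}
Thus $E=a^6h^2/(a_0^6h_0^2)$. In the variables of \cite{ACK}, where $a^3=e^{u+v}$ and $\phi=\frac{\sqrt2}{3}(v-u)$, one has $F=e^{2b(u-u_0)}$. Integrating the last two equations in (\ref{system}) we find $EY=Y_0e^{s-kD}$ and $E\Omega_j=\Omega_{j0}e^{b_js}$, so that
\begin{equation}
E'=EG=Y_0e^{s-kD}+\sum_jb_j\Omega_{j0}e^{b_js},
\label{sum1}
\end{equation}
\begin{equation}
E(1-x^2)=Y_0e^{s-kD}+\sum_j\Omega_{j0}e^{b_js}.
\label{sum2}
\end{equation}
As the independent variable we choose
\begin{equation}
w=e^{bs}=\left(\frac{a}{a_0}\right)^{6+\sqrt2\lambda},\qquad \zeta=w-1 .
\label{w}
\end{equation}
The functions $E$ and $F$ determine the solution:
\begin{equation}
h=h_0\frac{a_0^3}{a^3}\sqrt{E},\qquad \phi=\phi_0+\frac{\sqrt2}{6b}\ln\frac{w}{F^2},\qquad t=t_0+\int_{a_0}^a\frac{da}{ah}.
\label{solution}
\end{equation}

Our main result is the following. {\it For every $\lambda\geq0$ and every initial point in $K$, each of the functions $f=E,F$ is given, for all $0<a<\infty$, by a convergent continued fraction}
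\begin{equation}
f=1+\frac{g_1\zeta}{\displaystyle 1+\frac{(1-g_1)g_2\zeta}{\displaystyle 1+\frac{(1-g_2)g_3\zeta}{1+\cdots}}},\qquad 0\leq g_n\leq1 .
\label{fraction}
\end{equation}
{\it The fraction terminates if some $g_n$ equals $0$ or $1$. Up to that point the $g_n$ are rational functions of $k$, the $b_j$ and the initial data, obtained from Eqs.~(\ref{step}) and (\ref{recursion}) below. Let $R_n$ and $\tilde R_n$ be the rational functions obtained on replacing $g_{n+1}$ by $0$ and by $1$. Then $f$ lies between $R_n$ and $\tilde R_n$, and}
\begin{equation}
\left|\ln\frac{\tilde R_n}{R_n}\right|\leq q^n|\ln w|,\qquad q=\frac{|\sqrt w-1|}{\sqrt w+1}<1 .
\label{error}
\end{equation}

In particular, if $E$ and $F$ in (\ref{solution}) are replaced by their $n$th approximants, the resulting $h_n$ and $\phi_n$ satisfy
\begin{equation}
\left|\ln\frac{h_n}{h}\right|\leq3b\,q^n\left|\ln\frac{a}{a_0}\right|,\qquad |\phi_n-\phi|\leq2\sqrt2\,q^n\left|\ln\frac{a}{a_0}\right| .
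\end{equation}
These estimates do not depend on the initial data or on the fluids.

\section{A toy model and continued fractions}

Let us first take $\lambda=0$. Then $x^2E$ is constant, $w=e^s$, and Eq.~(\ref{sum2}) gives
\begin{equation}
E=x_0^2+Y_0w+\sum_j\Omega_{j0}w^{b_j}.
\end{equation}
Since $0\leq b_j\leq1$, every term has a non-negative imaginary part when $w$ is in the upper half-plane. It is this property that will survive for $\lambda\neq0$.

Denote by $\mathcal P$ the class of functions $f$ which are holomorphic in the $w$-plane cut along $(-\infty,0]$, are positive for $w>0$, and satisfy $f(1)=1$ and $\mathrm{Im}\,f\geq0$ for $\mathrm{Im}\,w>0$. These are the normalized complete Bernstein functions. By Theorem 6.2 of \cite{SSV}, after a change of the integration variable, they are exactly the functions
\begin{equation}
f(w)=\int_{[0,1]}\frac{w\,d\mu(\kappa)}{\kappa+(1-\kappa)w},
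\label{repr}
\end{equation}
where $\mu$ is a probability measure. Every $f\in\mathcal P$ has the properties (\ref{fraction}) and (\ref{error}). This is classical \cite{Wall,Gragg}, and we include a short derivation in the form that we need.

It follows from (\ref{repr}) that $f(w)$ lies between $1$ and $w$ for $w>0$, and that $g=(df/dw)(1)=\int\kappa\,d\mu$ belongs to $[0,1]$. If $g=0$ then $f=1$, and if $g=1$ then $f=w$. Otherwise, consider
\begin{equation}
\frac{f-1}{w-1}=\int_{[0,1]}\frac{\kappa\,d\mu(\kappa)}{\kappa+(1-\kappa)w}.
\end{equation}
This function equals $g$ at $w=1$ and takes values in $(0,1)$ for $w>0$. For $\mathrm{Im}\,w>0$ the argument of the integrand lies in $[-\arg w,0]$, so the integral does not vanish and has a non-positive imaginary part. Therefore
\begin{equation}
f_1=\frac{g}{1-g}\left(\frac{w-1}{f-1}-1\right)
\label{step}
\end{equation}
again belongs to $\mathcal P$. Solving for $f$ we have $f=T_g(f_1)$, where
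\begin{equation}
T_g(y)=1+\frac{g\zeta}{1+(1-g)(y-1)}=\frac{gw+(1-g)y}{g+(1-g)y}.
\end{equation}
Since $T_0=1$ and $T_1=w$, the same formula covers $g=0$ and $g=1$, where we put $f_1=1$. Iterating, we obtain numbers $g_n\in[0,1]$ and functions $f_n\in\mathcal P$ such that $f=T_{g_1}\circ\cdots\circ T_{g_n}(f_n)$. This is the fraction (\ref{fraction}), and $R_n$ and $\tilde R_n$ are obtained on replacing $f_n$ by $1$ and by $w$.

For $w>0$ each $T_g$ is a monotonic map of the positive half-axis into itself. As $f_n$ lies between $1$ and $w$, the function $f$ lies between $R_n$ and $\tilde R_n$. Moreover, for $0<g<1$ and $m=(1-g)y/g$,
\begin{equation}
\left|\frac{d\ln T_g}{d\ln y}\right|=\frac{m\,|w-1|}{(m+w)(m+1)}\leq\frac{|w-1|}{(\sqrt w+1)^2}=q,
\end{equation}
while for $g=0,1$ the derivative vanishes. This proves (\ref{error}), and with it the convergence.

The coefficients can be computed without solving the differential equations. We have $f'=\chi f$, where $\chi=G$ for $f=E$ and $\chi=b(1+x)/2$ for $f=F$. Hence $d^nf/dw^n=Q_nf/w^n$, where the polynomials $Q_n(x,Y,\Omega_j)$ are defined by
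\begin{equation}
Q_0=1,\qquad Q_{n+1}=\frac{Q_n'+\chi Q_n}{b}-nQ_n,
\label{recursion}
\end{equation}
and $Q_n'$ is evaluated by means of (\ref{system}). The Taylor coefficients of $f$ in $\zeta$ are the initial values of $Q_n/n!$. Repeated application of (\ref{step}) expresses $g_n$ rationally through the first $n$ of them. Omitting the subscript $0$, we find for $E$
\begin{equation}
g_1=\frac{G}{b},\qquad g_2=\frac{kY(1+x)+\sum_jb_j(b-b_j)\Omega_j}{2G(b-G)},
\label{gE}
\end{equation}
and for $F$
\begin{equation}
g_1=\frac{1+x}{2},\qquad g_2=\frac12-\frac{kY-xG}{2b(1-x^2)}.
\label{gF}
\end{equation}

\section{Return to an arbitrary coupling constant}

It remains to prove that $E$ and $F$ belong to $\mathcal P$ for every $\lambda$. Let us write
\begin{equation}
s=\sigma+i\eta,\qquad \alpha=\mathrm{Im}\,A,\qquad \delta=\mathrm{Im}\,D .
\end{equation}
We shall show that {\it for every initial point in $K$ the solution of (\ref{system}) is holomorphic in the strip $|\eta|<\pi/b$, and}
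\begin{equation}
0\leq\alpha\leq\pi,\qquad |\delta|\leq\eta\qquad\mbox{for}\quad 0\leq\eta<\pi/b .
\label{strip}
\end{equation}
This is sufficient, because $s=b^{-1}\ln w$ maps the cut plane onto this strip, $\arg E=\alpha$ and $\arg F=b(\eta+\delta)/2$.

We continue the solutions in the imaginary direction for all initial points simultaneously. Fix $0<\eta_1<\pi/b$ and then $\varepsilon>0$ so small that
\begin{equation}
b\eta_1+(k+3)\varepsilon<\pi .
\label{eps}
\end{equation}
Call a height $\eta\in[0,\eta_1]$ admissible if, for every initial point in $K$, the solution exists on the segment from $0$ to $i\eta$ and satisfies, at every point $s$ of this segment,
\begin{equation}
-\varepsilon<\alpha<\pi-2\varepsilon,\qquad |\delta|<\mathrm{Im}\,s+\varepsilon .
\label{bounds}
\end{equation}
The height $0$ is admissible. By the compactness of $K$ and the continuous dependence on initial data, the admissible heights form an interval which is open in $[0,\eta_1]$. Let $\eta_*>0$ be its supremum. We shall prove that $\eta_*$ is admissible. Then $\eta_*=\eta_1$, and (\ref{strip}) follows on letting $\varepsilon\to0$ and $\eta_1\to\pi/b$.

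A real shift of $s$ replaces the initial point by another point of $K$, and changes $A$ and $D$ by real constants. The flows in real and in imaginary time commute. Therefore, going first to $\sigma$ and then to $\sigma+i\eta$, we obtain a holomorphic solution in the whole strip $0\leq\eta<\eta_*$, and the bounds (\ref{bounds}) hold everywhere in it. The lower half of the strip is obtained by complex conjugation. The identities (\ref{constraint}), (\ref{sum1}) and (\ref{sum2}) remain valid by analytic continuation.

Let us show first that no solution becomes singular at $s=i\eta_*$. Fix an initial point, and consider the points $s=i\eta$ with $d=\eta_*-\eta\in(0,\eta_*/2]$. We denote by $c$ and $C$ positive constants independent of $d$. The harmonic function $\alpha$ is bounded in the disc of radius $d$ centred at $i\eta$, so the standard gradient estimate gives
\begin{equation}
|G|=|A'|\leq C/d .
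\label{Gbound}
\end{equation}
Next, put $\beta=\pi/(\pi-\varepsilon)>1$. By (\ref{bounds}), the function $e^{\beta(A+i\varepsilon)}$ has a positive imaginary part in the strip. Harnack's inequality in the disc $|s-i\eta_*/2|<\eta_*/2$ shows that this imaginary part is at least $cd$. Hence
\begin{equation}
|E|\geq c\,d^{1/\beta}.
\label{Ebound}
\end{equation}

Now consider $\Pi=EY=Y_0e^{s-kD}$. On the imaginary axis $\sum_j|E\Omega_j|=\sum_j\Omega_{j0}\leq1$. At the points where $|\Pi|\geq2$ we therefore have $\sum_j|\Omega_j|\leq|Y|/2$, and so $|G|\geq|Y|/2$. At these points Eqs.~(\ref{constraint}) and (\ref{Gbound}) give
\begin{equation}
|x|^2\leq1+\frac32|Y|\leq\frac{C}{d},\qquad \left|\frac{\Pi'}{\Pi}\right|=|1-kx|\leq\frac{C}{\sqrt d}.
\end{equation}
The last bound is integrable, so $\Pi$ remains bounded as $d\to0$. By (\ref{sum1}), $E'$ is bounded as well. Thus $E$ has a limit $E_*$, and $|E-E_*|\leq Cd$. Since $1/\beta<1$, Eq.~(\ref{Ebound}) excludes $E_*=0$. Consequently $Y=\Pi/E$, the $\Omega_j$ and, by (\ref{constraint}), $x$ remain bounded. A bounded solution of the polynomial system (\ref{system}) can be continued, so the solution is regular at $i\eta_*$.

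This holds for every initial point in $K$. By compactness and by the invariance under real shifts, every solution is holomorphic and bounded in the closed strip $0\leq\eta\leq\eta_*$. There it satisfies (\ref{bounds}) with non-strict inequalities.

\section{The phases cannot reach their bounds}

To finish the proof we must exclude equality in (\ref{bounds}) at $s=i\eta_*$. We use two observations.

The first one concerns a function $\psi$ which is holomorphic in the closed strip, is real on the real axis and has a bounded imaginary part. Suppose that on the line $\eta=\eta_*$ the function $\mathrm{Im}\,\psi$ attains its maximum $m$ at $i\eta_*$. The maximum principle for bounded harmonic functions in a strip gives $\mathrm{Im}\,\psi\leq m\eta/\eta_*$, with equality at $i\eta_*$. Taking the tangential and the normal derivative at that point, we find that
\begin{equation}
\psi'(i\eta_*)\ \mbox{is real and}\quad \psi'(i\eta_*)\geq m/\eta_* .
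\label{touch}
\end{equation}
If one of the four bounds in (\ref{bounds}) is reached, this applies to the corresponding function among $\pm A$ and $\pm D$.

The second observation concerns the sums (\ref{sum1}) and (\ref{sum2}). Their coefficients are non-negative. At $s=i\eta_*$ their exponentials have the arguments $\theta=\eta_*-k\delta$ and $b_j\eta_*$, which lie in the interval
\begin{equation}
J=[\min(\theta,0),\max(\theta,\eta_*)].
\end{equation}
This interval contains $0$. Since $|\delta|\leq\eta_*+\varepsilon$, its length is at most
\begin{equation}
\Theta=b\eta_*+k\varepsilon<\pi-3\varepsilon,
\end{equation}
where we have used (\ref{eps}). Hence each of the two sums either vanishes or has an argument in $J\subset[-\Theta,\Theta]$. We now consider the four bounds in turn.

(i) Let $\alpha=\pi-2\varepsilon$. By (\ref{touch}), $G$ is real and positive. Then $EG$ has the argument $\pi-2\varepsilon$, which is outside $[-\Theta,\Theta]$ modulo $2\pi$. This is a contradiction.

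(ii) Let $\alpha=-\varepsilon$. Then $G$ is real and negative, and $EG$ has the argument $\pi-\varepsilon$. This is impossible for the same reason.

(iii) Let $\delta=-(\eta_*+\varepsilon)$. By (\ref{touch}), $x$ is real and $x<-1$. Then $E(1-x^2)$ has the argument $\alpha+\pi\in[\pi-\varepsilon,2\pi-2\varepsilon]$. But here $\theta=\Theta$ and $J=[0,\Theta]$, so this is impossible too.

(iv) Let $\delta=\eta_*+\varepsilon$. Now $x$ is real, $x>1$, and
\begin{equation}
\theta=(1-k)\eta_*-k\varepsilon=2\eta_*-\Theta .
\end{equation}
The argument of $E(1-x^2)$ is $\alpha+\pi$ modulo $2\pi$, and its only value which can belong to $J$ is $\alpha-\pi$. It follows that $\theta\leq\alpha-\pi\leq-2\varepsilon$. For $k\leq1$ we have $\theta\geq-\varepsilon$, which is a contradiction. For $k>1$ we obtain
\begin{equation}
2\eta_*+3\varepsilon<\alpha\leq\pi-2\varepsilon,
\label{large}
\end{equation}
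and a further argument is needed.

Let then $k>1$, so that $\eta_*<\pi/2$. We use the quantity $B=e^{A/2}(k-x)$, which is conserved in the absence of fluids. From (\ref{system}),
\begin{equation}
B'=\frac k2\,e^{-A/2}\sum_jb_j\Omega_{j0}e^{b_js}.
\label{B}
\end{equation}
On the real axis $B$ is positive and non-decreasing. Hence it has a limit $B_-\geq0$ as $\sigma\to-\infty$, and $B'$ is integrable over $(-\infty,0]$. Since $A'=G$ is bounded in the closed strip, Eq.~(\ref{B}) gives $|B'(\sigma+i\eta)|\leq CB'(\sigma)$ there. Choose a sequence $\sigma_n\to-\infty$ with $B'(\sigma_n)\to0$. Integrating along vertical segments we see that $B(\sigma_n+i\eta_*)\to B_-$, and therefore
\begin{equation}
B(i\eta_*)=B_-+\int_{-\infty}^0B'(\sigma+i\eta_*)\,d\sigma ,
\label{Bint}
\end{equation}
where the integral converges absolutely.

On the line $\eta=\eta_*$ the terms of (\ref{B}) have the arguments $b_j\eta_*-\alpha/2$. Thus both $B_-$ and the integrand in (\ref{Bint}) lie in the closed sector
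\begin{equation}
-\frac\pi2+\varepsilon\leq\arg\leq\eta_*+\frac\varepsilon2,
\label{sector}
\end{equation}
whose opening is less than $\pi$. So $B(i\eta_*)$ lies in the same sector. It can vanish only if $B_-=0$ and $B'=0$ on the whole line. In that case $B$ would vanish identically, whereas $B(0)=k-x_0>0$. Hence $B(i\eta_*)\neq0$. But $x$ is real at $i\eta_*$, so the argument of $B$ there is $\alpha/2$ or $\alpha/2-\pi$. By (\ref{large}), neither of these belongs to the sector (\ref{sector}). This contradiction excludes the case (iv).

Thus $\eta_*$ is admissible. This proves (\ref{strip}), and with it the result stated in Sec.~2.

\section{The example $\lambda=\sqrt{18}$ without dust}

For $\lambda=\sqrt{18}$, the value considered in \cite{ACK}, we have $k=1$, $b=2$ and $w=(a/a_0)^{12}$. In the absence of fluids $G=Y=1-x^2$. In terms of $r=(1+x)/(1-x)$ the equations become
\begin{equation}
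r'=\frac{2r}{1+r},\qquad (\ln E)'=\frac{2r'}{1+r},\qquad (\ln F)'=r' .
\end{equation}
Their solution is
\begin{equation}
re^r=r_0e^{r_0}w,\qquad E=\left(\frac{1+r}{1+r_0}\right)^2,\qquad F=e^{r-r_0}.
\end{equation}
This is the solution of Sec.~5 of \cite{ACK}, with $r=4(\tau+v_1)^2$ in the notation of that paper. As a function of the scale factor, $r$ is the principal branch $W$ of the Lambert function at $r_0e^{r_0}w$. It is holomorphic in the cut plane and has a branch point on the cut. The statement $F\in\mathcal P$ reduces here to the known fact that $e^{W}$ is a complete Bernstein function \cite{Kalugin}.

\section{The example $\lambda=\sqrt{18}$ with dust}

Let us add dust, with $b_1=1/2$ and $\Omega_1=\Omega$. It was shown in \cite{ACK} that no choice of the constants in the dust-free formulae satisfies the Friedman equation in this case. The fraction (\ref{fraction}), however, keeps its form and its variable, and only the coefficients change. For $E$, Eq.~(\ref{gE}) gives
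\begin{equation}
g_1=\frac{2Y_0+\Omega_0}{4},\qquad g_2=\frac{4Y_0(1+x_0)+3\Omega_0}{2(2Y_0+\Omega_0)(4-2Y_0-\Omega_0)} .
\end{equation}

Consider, for instance, the universe in which the field is at rest at $a=a_0$ and has the same energy density as the dust, so that $x_0=0$ and $Y_0=\Omega_0=1/2$. The recursion (\ref{recursion}) gives
\begin{equation}
E=1+\frac38\zeta-\frac{7}{64}\zeta^2+\frac{43}{768}\zeta^3+\cdots,
\end{equation}
\begin{equation}
F=1+\frac12\zeta-\frac{3}{32}\zeta^2+\frac{71}{1536}\zeta^3+\cdots .
\end{equation}
The first three coefficients $g_n$ are $\frac38,\frac7{15},\frac{185}{448}$ for $E$ and $\frac12,\frac38,\frac{22}{45}$ for $F$. The solution is therefore
\begin{equation}
\frac{a^6h^2}{a_0^6h_0^2}=1+\frac{\frac38\zeta}{\displaystyle 1+\frac{\frac7{24}\zeta}{\displaystyle 1+\frac{\frac{37}{168}\zeta}{1+\cdots}}},\qquad
e^{4(u-u_0)}=1+\frac{\frac12\zeta}{\displaystyle 1+\frac{\frac3{16}\zeta}{\displaystyle 1+\frac{\frac{11}{36}\zeta}{1+\cdots}}},
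\end{equation}
where $\zeta=(a/a_0)^{12}-1$. These expressions are valid for all $0<a<\infty$.

\section{Optimality of the exponent}

One may ask whether a smaller power of the scale factor could replace (\ref{w}). We show that {\it for every $\lambda\geq0$ and every $\eta_2>\pi/b$ there is a solution with dust for which $h$ has no holomorphic continuation to the strip $|\mathrm{Im}\,s|<\eta_2$}. In particular, with a smaller exponent in (\ref{w}) the function $E$ would not belong to $\mathcal P$ for all solutions.

Put $S=e^{A/2}$, $X=xS$, $\Pi=EY$ and $\Delta=E\Omega$, and introduce the harmonic time $\tau$ by $ds/d\tau=S$. Equations (\ref{system}) take the polynomial form
\begin{equation}
\frac{dS}{d\tau}=\frac\Pi2+\frac\Delta4,\qquad \frac{dX}{d\tau}=\frac{k\Pi}{2},\qquad \frac{d\Pi}{d\tau}=(S-kX)\Pi,\qquad \frac{d\Delta}{d\tau}=\frac{S\Delta}{2}.
\end{equation}
Consider first $\Delta=0$. Then $P=S+X$ and $M=S-X$ satisfy $\Pi=PM$, $dP/d\tau=bPM/2$ and $dM/d\tau=(1-k)PM/2$. We start from a small $P=P_0>0$ and $M=2-P_0$, and obtain
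\begin{equation}
M=\frac{2(b-P_0)+(1-k)P}{b},\qquad ds=\frac1b\left(\frac1P+\frac1M\right)dP .
\end{equation}

Let $P$ move along the upper half of the circle $|P|=P_0$ to the point $-P_0$, and then along the real axis to $-(b-P_0)$. Neither $P$ nor $M$ vanishes on this path: $M$ is close to $2$ on the half-circle, is linear in $P$, and equals $b-P_0$ at the end. We thus obtain a finite path in the complex $\tau$-plane along which the solution is regular. On the half-circle $\mathrm{Im}\,s=b^{-1}\arg P+O(P_0)$, and on the straight part $\mathrm{Im}\,s$ is constant. For small $P_0$ we therefore have $|\mathrm{Im}\,s|<\eta_2$ on the whole path. At its end
\begin{equation}
S=0,\qquad \frac{dS}{d\tau}=\frac{PM}{2}\neq0 .
\label{turn}
\end{equation}

Now add a small amount of dust, $\Omega_0>0$, decreasing $Y_0$ accordingly. Solutions depend holomorphically on the initial data, and a simple zero persists under small perturbations. Hence there is still a path with $|\mathrm{Im}\,s|<\eta_2$ at the end of which $S=0$ and $dS/d\tau\neq0$. Suppose that $h$, and therefore $S=e^{s/2}h/h_0$, were equal to a holomorphic function $\mathcal S(s)$ in the strip. The identity $S(\tau)=\mathcal S(s(\tau))$ would continue along the path, and at its end we would have $dS/d\tau=\mathcal S'(s)S=0$. This contradiction proves the statement.

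The same exponent is also the threshold for a solution in power series. The variable
\begin{equation}
\xi=\frac{(a/a_0)^{\nu}-1}{(a/a_0)^{\nu}+1}=\tanh\frac{\nu s}{12},\qquad \nu>0,
\end{equation}
maps the strip $|\mathrm{Im}\,s|<3\pi/\nu$ onto the unit disc, and $0<a<\infty$ onto $(-1,1)$. By the result just proved and that of Sec.~4, the Taylor series of $h$ and $\phi$ in $\xi$ converge for all $0<a<\infty$ and for all solutions with dust if and only if $\nu\geq3b=3+\lambda/\sqrt2$.

\section{Concluding remarks}

We have obtained the general solution of the model with an exponential potential and dust for an arbitrary coupling constant. It is given by Eqs.~(\ref{solution}) and (\ref{fraction}), and it remains valid when further barotropic fluids are present. This answers the question left open in \cite{ACK}, with a convergent expansion in place of a closed formula. The decoupling of the equations is destroyed by dust, but the half-plane property of the dust-free solution is preserved, with the same power of the scale factor. Since the cosmic time and the distances are integrals of $1/h$ with positive weights, the two-sided bounds extend to them.

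We do not claim that the fractions can be summed in terms of known functions. Their convergence is uniform with respect to the initial data and on every closed interval of positive values of $a$, but the bound (\ref{error}) becomes weaker far from $a_0$. The positivity of the potential and of the densities is essential in our argument. Negative potentials and closed universes, in which $h$ can vanish at a real value of the scale factor, are not covered. It remains to be seen which other potentials have the half-plane property.

\end{document}
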